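\documentclass[11pt]{article}
\usepackage[reqno]{amsmath}
\usepackage{amssymb,amsthm,enumerate}
\usepackage[margin=1.15in]{geometry}

\newtheoremstyle{plainsl}{\topsep}{\topsep}{\slshape}{}{\normalfont\bfseries}{.}{ }{}
\swapnumbers
\theoremstyle{plainsl}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand\cx{{\mathbb C}}
\newcommand\rats{{\mathbb Q}}
\newcommand\ints{{\mathbb Z}}
\newcommand\cE{{\mathcal E}}
\newcommand\cJ{{\mathcal J}}
\newcommand\cL{{\mathcal L}}
\newcommand\cO{{\mathcal O}}
\newcommand\al{\alpha}
\newcommand\abs[1]{\left|#1\right|}
\newcommand\ip[2]{\left\langle#1,#2\right\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Harm}{Harm}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Rea}{Re}
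\DeclareMathOperator{\Ima}{Im}

\title{Complex Lines near the Absolute Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of lines in $\cx^d$ with angles $0$ and $\al$ has at most $d^2(d+1)/2$ elements, with equality exactly when it is a tight $3$-design. Such designs are known for $d=2,4,6$, and $d$ must be even. We prove that if one exists with $d>4$, then every prime divisor of $(d+2)/2$ divides it at least twice. Only $O(\sqrt n)$ dimensions up to $n$ pass this test. Below dimension $30$, we show that the three known dimensions are the only ones.

We also show that a set which misses the bound by fewer than $d$ lines can be completed to a tight design. Hence the bound improves to $d(d-1)(d+2)/2$ in almost every dimension.

The main tool is that a $3$-design with rational angles is defined over an imaginary quadratic field.
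\end{abstract}

\section{Introduction}

The \textsl{angle} between the lines spanned by unit vectors $x$ and $y$ in $\cx^d$ is $\abs{x^*y}^2$, and the \textsl{degree set} of a set of lines $X$ consists of the angles between its distinct members. We assume throughout that $d\geq2$.

Let $\Hom(k,l)$ be the space of functions on the unit sphere given by polynomials homogeneous of degree $k$ in $z$ and $l$ in $\bar z$, and let $\Harm(k,l)$ be the subspace given by harmonic polynomials. We call $X$ a \textsl{$t$-design} if each function in $\Hom(t,t)$ has the same average on $X$ as on the sphere.

If the degree set of $X$ has size $s$ and contains $0$, then the \textsl{absolute bound} of Delsarte, Goethals and Seidel \cite{dgs} gives $|X|\leq\dim\Hom(s,s-1)$. The main result on bounds in Roy's thesis \cite[Corollary 3.5.17]{roy} describes equality: it holds precisely when $X$ is a $(2s-1)$-design. Such a design is called \textsl{tight}. This leaves the question of when equality can occur. The first nontrivial case is $s=2$, where the bound reads
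\begin{equation}\label{eqn:abs}
|X|\leq N:=\frac{d^2(d+1)}2 .
\end{equation}
Roy lists the known examples, of $6$ lines in $\cx^2$, $40$ lines in $\cx^4$ and $126$ lines in $\cx^6$.

A positive integer is \textsl{powerful} if it is divisible by the square of each of its prime divisors. We prove the following.

\begin{theorem}\label{thm:main}
Let $d\notin\{2,4,6\}$. Suppose that $\cx^d$ contains a tight $3$-design or, more generally, a set of more than $N-d$ lines with degree set $\{0,\al\}$. Then
\begin{enumerate}[(a)]
\item $m=(d+2)/2$ is a powerful integer;
\item $m\not\equiv8\pmod{16}$; and
\item if $d\leq200$, then $d\in\{30,48,70,96,126,160,198\}$.
\end{enumerate}
\end{theorem}

Every powerful number has the form $a^2b^3$, so at most $\zeta(3/2)\sqrt n$ of them lie below $n$. This gives a better absolute bound.

\begin{corollary}
For all but $O(\sqrt n)$ dimensions $d\leq n$, and for every $d$ with $6<d<30$, there is no tight $3$-design in $\cx^d$, and every set of lines in $\cx^d$ with degree set $\{0,\al\}$ satisfies
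\[
|X|\leq\dim\Harm(2,1)=\frac{d(d-1)(d+2)}2 .
\]
\end{corollary}

We expect that tight $3$-designs exist only for $d=2,4,6$, but we do not prove this. Section \ref{sec:future} describes what remains.

\subsection*{Background}

The theory of tight projective designs was developed by Hoggar \cite{hog1}. By work of Bannai and Hoggar \cite{bh,hog2}, a tight $t$-design in $\cx^d$ with $d\geq3$ has $t\leq3$. So $s=2$ is the only case of Roy's characterization in which existence is undecided. The angles of these designs are rational (see Lyubich \cite{lyu} and Nasmith \cite{nas}), and a tight $3$-design requires $d$ to be even (see Roy and Scott \cite{rs}). We know of no earlier result excluding an even dimension.

More was known over the reals. There the analogous objects are tight spherical $7$-designs, whose dimension must have the form $3k^2-4$. Bannai, Munemasa and Venkov \cite{bmv} and Nebe and Venkov \cite{nv} excluded infinitely many values of $k$ by studying the lattice spanned by the design, and Xu \cite{xu} has recent results for tight spherical $5$-designs. The real theory starts from the fact that the Gram matrix can be scaled to have integer entries. A complex Gram matrix has unknown phases, and most of our work goes into controlling them.

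\subsection*{Outline}

Section \ref{sec:bounds} shows that sets close to the absolute bound lie inside tight designs. In Section \ref{sec:rational} we attach an imaginary quadratic field $K$ to any $3$-design with rational angles. Section \ref{sec:triple} studies the products of inner products around closed walks in a tight design. In Section \ref{sec:primes} we show that a prime dividing $m$ exactly once can be neither ramified nor unramified in $K$. This proves part (a) of Theorem \ref{thm:main}, and a similar argument proves part (b). Part (c) is proved in Section \ref{sec:small}.

\section{Bounds}\label{sec:bounds}

In this section we reduce Theorem \ref{thm:main} to the case of a tight design. The two lemmas use standard arguments; Theorem \ref{thm:complete} is new. Lines are represented here by unit vectors.

Let $\omega$ be the invariant probability measure on the sphere, and let $\ip fg=\int\bar fg\,d\omega$. The spaces $\Hom(2,1)$ and $\Harm(2,1)$ have dimensions $N$ and $N-d$. Their zonal polynomials with pole $a$ are
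\begin{align*}
q_a(z)&=\tfrac12d(d+1)\,(a^*z)\big((d+2)\abs{a^*z}^2-2\big),\\
h_a(z)&=\tfrac12d(d+2)\,(a^*z)\big((d+1)\abs{a^*z}^2-2\big);
\end{align*}
see \cite[Section 3.2]{roy}. That is, $\ip{q_a}f=f(a)$ for $f\in\Hom(2,1)$, and $\ip{h_a}f=f(a)$ for $f\in\Harm(2,1)$. In particular $\ip{q_a}{q_a}=N$.

\begin{lemma}\label{lem:tight}
A set $X$ of $N$ lines is a $3$-design if and only if its angles lie in $\{0,2/(d+2)\}$.
\end{lemma}

\begin{proof}
The functions $\abs f^2$ with $f\in\Hom(2,1)$ span $\Hom(3,3)$. So $X$ is a $3$-design if and only if the vectors $q_x/\sqrt N$, for $x\in X$, satisfy Parseval's identity in $\Hom(2,1)$. For $N$ vectors in a space of dimension $N$, this means that they are orthonormal.
\end{proof}

\begin{lemma}\label{lem:angle}
If the angles of $X$ lie in $\{0,\al\}$, where $0<\al<1$, and $|X|>N-d$, then $d$ is even and $\al=2/(d+2)$.
\end{lemma}

\begin{proof}
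The Gram matrix of the projections $xx^*$ is $I+\al A$, where $A$ is a $0$-$1$ matrix. It is singular, because $|X|>N-d\geq d^2$. Hence $-1/\al$ is an eigenvalue of $A$, of multiplicity at least $|X|-d^2$.

Suppose $\al\geq2/(d+1)$, and let $G$ be the Gram matrix of $X$. The Gram matrix of the polynomials $h_x$ is a positive multiple of the transpose of
\[
(1-\al)I+\Big(\al-\frac2{d+1}\Big)G,
\]
which is positive definite. Then $|X|\leq\dim\Harm(2,1)=N-d$, a contradiction.

So $\al<2/(d+1)$. The relative bound \cite[Theorem 3.5.2]{roy}, applied to the polynomial $x(x-\al)$, states that in this range
\begin{equation}\label{eqn:rel}
|X|\leq\frac{d(d+1)(1-\al)}{2-(d+1)\al}.
\end{equation}
If $\al\leq2/(d+3)$, the right side is at most $d(d+1)^2/4<N-d+1$. Therefore
\[
d+1<2/\al<d+3,
\]
and it suffices to show that $1/\al$ is an integer.

For $d\geq4$ we have $|X|>N-d\geq2d^2$. Then the eigenvalue $-1/\al$ has multiplicity greater than $|X|/2$, so it has no other algebraic conjugate and is an integer.

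For $d=3$ we have $|X|\geq16$. At most nine lines in $\cx^3$ are equiangular, so $X$ contains an orthogonal pair. We use the following observation, valid in every dimension. If $a\perp b$, then for each $x\in X$ the squared length of the projection of $x$ onto $\{a,b\}^\perp$ is determined by the angles that $x$ makes with $a$ and $b$; it is one of $0$, $1$, $1-\al$ and $1-2\al$. For $d=2$ we have $|X|\geq5$, there is again an orthogonal pair, and this projection is zero, so $\al=1/2$.

It remains to exclude $d=3$, where $1/3<\al<1/2$. The lines of $X$ orthogonal to a given $a\in X$ lie in a plane. Three equiangular lines in a plane give a positive semidefinite $3\times3$ Gram matrix of rank two, which is possible, but at most four lines in a plane are equiangular, and four force $\al=1/3$. An orthogonal pair and a third line in a plane force $\al=1/2$. So each line of $X$ is orthogonal to at most three others. Let $B=J-I-A$ be the adjacency matrix of the orthogonality graph. The matrix $I+\al A=(1-\al)I+\al J-\al B$ has rank at most $9$, and its column space contains the all-ones vector, since $\tr(xx^*)=1$. Hence $\lambda=1/\al-1$, which lies strictly between $1$ and $2$, is an eigenvalue of $B$ of multiplicity at least $|X|-9$. As $\lambda$ is irrational, $2(|X|-9)\leq|X|$. Moreover $\lambda I-B+J$ is positive semidefinite, so $B$ has at most one eigenvalue exceeding $\lambda$. Since $3(|X|-9)>|X|$, the number $\lambda$ is quadratic. Now apply the same argument to a subset of exactly $16$ lines. Its matrix $B$ has eigenvalues $\lambda$ and its conjugate $\lambda'$, each at least seven times, and two further eigenvalues. The latter lie in $[-3,3]$ and $\tr B=0$, so the integer $\lambda+\lambda'$ is $0$ and $\lambda^2\in\{2,3\}$. Thus $\al\leq\sqrt2-1$ and the spectrum of $B$ is symmetric, so the graph is bipartite. If $\lambda^2=3$, then \eqref{eqn:rel} gives $|X|<15$. So $\lambda^2=2$, and $B^2-2I$ has rank at most two.

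A component with spectral radius $\sqrt2$ is a path on three vertices and has the eigenvalue $0$. A component with smaller spectral radius has no eigenvalue $\pm\sqrt2$. So these components cannot account for all $16$ vertices, and the two further eigenvalues are $\pm\mu$ with $\mu>\sqrt2$. Then the graph is connected, and on each colour class $B^2-2I$ is a positive multiple of the outer square of a positive vector. Hence any two vertices in a colour class have a common neighbour. But some class has at least $8$ vertices, while at most $6$ vertices are at distance two from a given one. This is a contradiction.
\end{proof}

Weiner \cite{wei} proved that $d$ mutually unbiased bases in $\cx^d$ can always be extended by one more, and Cariello \cite{car} derived this from the theory of separable states. Our completion theorem is in the same spirit. It uses the following result of Horodecki, Lewenstein, Vidal and Cirac \cite{hlvc}, combined with the rank inequality of Horodecki, Smolin, Terhal and Thapliyal \cite{hstt}.

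\begin{theorem}\label{thm:ppt}
Let $\rho$ be a positive semidefinite matrix of rank $r$ on $\cx^k\otimes\cx^l$ whose partial transpose is positive semidefinite. If one of the two partial traces of $\rho$ has rank at least $r$, then $\rho=\sum_{i=1}^rf_if_i^*\otimes y_iy_i^*$ for some $f_i\in\cx^k$ and $y_i\in\cx^l$. \qed
\end{theorem}

\begin{theorem}\label{thm:complete}
If the angles of $X$ lie in $\{0,2/(d+2)\}$ and $|X|\geq N-d-1$, then $X$ is contained in a tight $3$-design.
\end{theorem}

\begin{proof}
Put $\al=2/(d+2)$ and $r=N-|X|$. By Lemma \ref{lem:tight} we may assume $r\geq1$. For $f\in\Hom(3,3)$, define
\[
\cL(f):=N\int f\,d\omega-\sum_{x\in X}f(x).
\]
The vectors $q_x/\sqrt N$ are orthonormal, so the form $\cL(\bar fg)$ on $\Hom(2,1)$ is positive semidefinite of rank $r$. Write $P=zz^*$ and apply $\cL$ entrywise to define
\[
\rho:=\cL(P\otimes P^T\otimes P),\qquad\sigma:=\cL(P\otimes P^T).
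\]
Then $\rho$ is positive semidefinite of rank $r$, and $\sigma$ is its partial trace over the last factor. Transposing that factor leaves $\rho$ positive semidefinite, because $\cL(\abs f^2)\geq0$ also holds for $f\in\Hom(1,2)$.

We claim that $\rk\sigma\geq r$. Let $F_j$ be the result of applying $\cL$ to $\abs{y^*z}^{2j}$ in both variables. Then $\tr\sigma=r$ and $\tr\sigma^2=F_2$. The function $\abs{y^*z}^2(\abs{y^*z}^2-\al)$ vanishes on pairs of distinct elements of $X$, and its integral in either variable is $(1-\al)/N$. Therefore
\begin{equation}\label{eqn:f2}
F_2-\al F_1=(1-\al)\big(N-2|X|+|X|\big)=(1-\al)r.
\end{equation}
The vector $b=\cL(z\otimes\bar z)$ has $b^*b=F_1$. The Cauchy--Schwarz inequality for the form $\cL(\bar fg)$ on $\Hom(1,1)$, applied to $1$ and $b^*(z\otimes\bar z)$, gives $F_1^2\leq r\,b^*\sigma b$. So the largest eigenvalue of $\sigma$ is at least $F_1/r$, which we write as $1+u$.

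Suppose $\rk\sigma<r$, and let $\lambda_1\geq\dots\geq\lambda_r=0$ be a list consisting of the nonzero eigenvalues of $\sigma$ followed by zeros. By \eqref{eqn:f2},
\[
\sum_{i=1}^r(\lambda_i-1)^2=F_2-r=\al ru.
\]
Thus $u>0$, and the first and last terms give $\al ru\geq u^2+1\geq2u$. Hence $r\geq d+2$, contrary to assumption. This proves the claim.

By Theorem \ref{thm:ppt}, $\rho=\sum_{i=1}^rf_if_i^*\otimes y_iy_i^*$ with $f_i\neq0$ and $y_i$ unit vectors in $\cx^d$. Each $f_i\otimes y_i$ lies in the range of $\rho$, so it is symmetric in the first and third factors. Hence $f_i=y_i\otimes\bar g_i$ for some $g_i$. Transposing the middle factor of $\rho$, we get
\[
\cL(P\otimes P\otimes P)=\sum_{i=1}^ry_iy_i^*\otimes g_ig_i^*\otimes y_iy_i^*.
\]
The range of this matrix consists of symmetric tensors, so $g_i$ is a multiple of $y_i$. Consequently $\cL(f)=\sum_ic_if(y_i)$ with $c_i>0$. The $N$ vectors $q_x/\sqrt N$ and $q_{y_i}\sqrt{c_i/N}$ now satisfy Parseval's identity, so they are orthonormal. By Lemma \ref{lem:tight}, adding $y_1,\dots,y_r$ to $X$ produces a tight $3$-design.
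\end{proof}

\begin{corollary}\label{cor:reduce}
A set of more than $N-d$ lines with degree set $\{0,\al\}$ is contained in a tight $3$-design. \qed
\end{corollary}

\section{Rational angles}\label{sec:rational}

The third moment of a $3$-design determines the Jordan product $AB+BA$ on Hermitian matrices. H\"ohn \cite{hohn1,hohn2} uses the corresponding fact to prove rigidity theorems in the quaternionic and octonionic planes. Here we use it to find a field of definition. The design need not be tight.

Let $P_x$ be the projection onto the line $x$, and let $\per$ denote the permanent. The standard formula for the moments of the sphere shows that a $t$-design satisfies
\begin{equation}\label{eqn:per}
\frac1{|X|}\sum_{x\in X}\prod_{i=1}^tu_i^*P_xw_i=\frac{\per(u_i^*w_j)}{d(d+1)\cdots(d+t-1)}
\end{equation}
for all vectors $u_i$ and $w_i$. For a $3$-design it follows by linearity that $\sum_xP_x=(|X|/d)I$, and that for all matrices $A$ and $B$,
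\begin{multline}\label{eqn:jordan}
\frac{d(d+1)(d+2)}{|X|}\sum_{x\in X}\tr(AP_x)\tr(BP_x)P_x\\
=AB+BA+\tr(A)B+\tr(B)A+\big(\tr(A)\tr(B)+\tr(AB)\big)I.
\end{multline}

\begin{theorem}\label{thm:field}
Let $X$ be a $3$-design in $\cx^d$ with rational angles. Then there is an imaginary quadratic field $K$ and a $K$-subspace $V$ of $\cx^d$ such that all inner products on $V$ lie in $K$ and every line of $X$ is spanned by a vector of $V$. Moreover, one of the lines is spanned by a unit vector of $V$.
\end{theorem}

\begin{proof}
Let $\cJ$ be the rational span of the matrices $P_x$. It contains $I$, and $\tr(AB)$ is rational for $A,B\in\cJ$. By \eqref{eqn:jordan}, $\cJ$ is closed under the product $\{A,B\}:=AB+BA$. Taking $B=I$ in \eqref{eqn:jordan} shows that the real span of $\cJ$ contains every Hermitian matrix.

Fix a unit vector $a$ spanning a line of $X$. For $w\in a^\perp$ put $S_w:=wa^*+aw^*$, and let
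\[
W:=\{w\in a^\perp:S_w\in\cJ\}.
\]
This is a vector space over $\rats$. Given $A\in\cJ$, write $Aa=\lambda a+w$ with $w\in a^\perp$. Then $\lambda=\tr(AP_a)$ is rational and $\{A,P_a\}=2\lambda P_a+S_w$. Thus
\begin{equation}\label{eqn:ja}
\cJ a\subseteq\rats a+W,
\end{equation}
and so the real span of $W$ is $a^\perp$.

Let $u,w,w'\in W$. The number $2\Rea(u^*w)=\tr(S_uS_w)$ is rational. Hence $uu^*=S_u^2-(u^*u)P_a$ is in $\cJ$, and so is $\{uu^*,S_w\}=S_{(u^*w)u}$. Writing $\beta(u,w):=\Ima(u^*w)$, we deduce that
\begin{equation}\label{eqn:beta}
i\beta(u,w)u\in W.
\end{equation}
The real part of the inner product of this vector with $w'$ is $\beta(u,w)\beta(u,w')$, which is therefore rational.

If $u\neq0$, then $\beta(u,\cdot)$ does not vanish on $W$, since $iu$ is in the real span of $W$. It follows that $\beta(u,W)=\rats\sqrt{D_u}$ for a positive squarefree integer $D_u$. Since $\beta$ is alternating, $D_u=D_w$ whenever $\beta(u,w)\neq0$. Given nonzero $u$ and $u'$, some $w$ has both $\beta(u,w)\neq0$ and $\beta(u',w)\neq0$, because $W$ is not the union of two proper subspaces. So $D_u$ is a constant $D$.

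Let $K:=\rats(\sqrt{-D})$ and $V:=Ka+W$. By \eqref{eqn:beta}, $V$ is a vector space over $K$, and its inner products lie in $K$. In particular $S_wV\subseteq V$ for $w\in W$. If $A\in\cJ$, then \eqref{eqn:ja} and the identity
\[
Aw=\{A,S_w\}a-S_wAa
\]
show that $AV\subseteq V$. Since $V$ spans $\cx^d$, each $P_xV$ is a nonzero subspace of $V$ contained in the line $x$.
\end{proof}

\section{Triple products}\label{sec:triple}

From here on $X$ is a tight $3$-design in $\cx^d$, and $K$ and $V$ are given by Theorem \ref{thm:field}. By Lemmas \ref{lem:tight} and \ref{lem:angle}, $m=(d+2)/2$ is an integer and the nonzero angle is $1/m$. We regard $X$ as a graph in which distinct lines are \textsl{adjacent} when they are not orthogonal.

It is now convenient to represent each line by a vector $x$ with $x^*x=m$. Put $Q_x:=xx^*$ and $e(x,y):=\abs{x^*y}^2/m$. Thus $e(x,y)$ is $m$, $1$ or $0$ according as the lines are equal, adjacent or orthogonal. For $t\leq3$, equation \eqref{eqn:per} becomes
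\begin{equation}\label{eqn:moments}
\sum_{x\in X}\prod_{i=1}^t(u_i^*x)(x^*w_i)=c_t\per(u_i^*w_j),
\end{equation}
where
\[
c_1=m(m-1)(2m-1),\qquad c_2=m^2(m-1),\qquad c_3=\tfrac12m^2(m-1).
\]
For $a,b\in X$, equation \eqref{eqn:jordan} becomes
\begin{equation}\label{eqn:anti}
Q_aQ_b+Q_bQ_a=\frac2{m-1}\sum_{x\in X}e(a,x)e(b,x)Q_x-m(Q_a+Q_b)-m\big(m+e(a,b)\big)I.
\end{equation}
Define the \textsl{triple product}
\[
\tau(a,b,c):=\frac1m(a^*b)(b^*c)(c^*a)=\frac1m\tr(Q_aQ_bQ_c).
\]
Each $Q_x$ preserves $V$, and the trace of any product of these matrices lies in $K$. In particular $\tau(a,b,c)\in K$.

\begin{lemma}\label{lem:sums}
Adjacent vertices $a$ and $b$ have $m(m^2-3)$ common neighbours $c$. For each of them, $\tau=\tau(a,b,c)$ satisfies
\begin{equation}\label{eqn:tau}
\tau\bar\tau=m,\qquad(m-1)(\tau+\bar\tau)\in2\ints.
\end{equation}
Summing over the common neighbours,
\begin{equation}\label{eqn:sums}
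\sum\tau=m(2m^2-3m-1),\qquad\sum\tau^2=2m^2(m-2),\qquad\sum\tau^3=m^2(m-3).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eqn:moments}, $\sum_xe(a,x)e(b,x)=(m-1)(m^2+m)$, and $x=a,b$ contribute $m$ each. This gives the number of common neighbours. The equation $\tau\bar\tau=m$ is immediate. Multiplying \eqref{eqn:anti} by $Q_c/m$ and taking the trace,
\[
\tau+\bar\tau=\frac2{m-1}\sum_xe(a,x)e(b,x)e(c,x)-m(m+3).
\]
Since $m(m+3)$ is even, \eqref{eqn:tau} follows. Finally, \eqref{eqn:moments} gives $\sum_{x\in X}\tau(a,b,x)^t=t!\,c_t$ for $t\leq3$, and $x=a,b$ contribute $m^t$ each.
\end{proof}

Fix the triple product $\tau_0$ of some triangle. It is an element of $K$ of norm $m$.

\begin{lemma}\label{lem:reps}
The graph $X$ is connected, and its representatives with $x^*x=m$ may be chosen in $V$.
\end{lemma}

\begin{proof}
If $a\perp b$, then $\sum_xe(a,x)e(b,x)=m^2(m-1)>0$, so $a$ and $b$ have a common neighbour. One line is spanned by a unit vector of $V$; multiply this vector by $\tau_0$. Now suppose that $x\in V$ has $x^*x=m$ and that $y\in V$ spans an adjacent line. Scale $y$ by an element of $K$ so that $x^*y=\tau_0$. Since the angle is $1/m$, we get $y^*y=m$. By connectedness, every line is reached in this way.
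\end{proof}

\subsection{Closed walks}

A \textsl{valuation over $p$} will mean an extension $v$ to $K$ of the $p$-adic valuation, with $v(p)=1$. Let $\Delta$ be the discriminant of $K$. We recall three facts about quadratic fields. If $p\nmid\Delta$, then $v$ takes integer values. If $p$ does not split, then $v(\bar z)=v(z)$ for all $z$. If $p$ splits, then the completion of $K$ at $v$ is $\rats_p$.

\begin{lemma}\label{lem:walk}
Let $\nu$ be $m-1$ or $(m-1)/2$, and let $v$ be a valuation with $v(\nu^2m)\geq0$. Then for $r\geq1$ and $x_1,\dots,x_r\in X$,
\[
v\big(\nu^r(x_1^*x_2)(x_2^*x_3)\cdots(x_r^*x_1)\big)\geq0.
\]
If $v(\nu^2m)>0$, then the inequality is strict.
\end{lemma}

\begin{proof}
We prove the strict version; the other proof is identical, with weak inequalities. Put $R_x:=\nu Q_x$. The number in question is $T=\tr(R_{x_1}\cdots R_{x_r})$. For $r=1$ it is $\nu m$, whose square is $m\cdot\nu^2m$. For $r=2$ it is an integer multiple of $\nu^2m$. So let $r\geq3$ and use induction.

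By \eqref{eqn:anti}, $R_aR_b+R_bR_a$ is a combination of $I$ and the matrices $R_x$, with coefficients of nonnegative valuation. Therefore exchanging two consecutive factors in $T$ changes its sign and adds a combination of traces of shorter nonempty products. By induction these have positive valuation. Reversing all the factors turns $T$ into $\bar T$, so $v(T\pm\bar T)>0$ for one choice of sign.

On the other hand, $T\bar T$ is an integer multiple of $(\nu^2m)^r$. So at least one of $v(T)$ and $v(\bar T)$ is positive, and hence both are.
\end{proof}

This estimate on all closed walks yields a single edge at which every triple product is highly divisible.

\begin{corollary}\label{cor:edge}
Let $\nu$ be $m-1$ or $(m-1)/2$, and suppose $v(\nu^2m)>0$. Then there is an edge $ab$ such that $v(\nu\,\tau(a,b,c))>0$ for every common neighbour $c$ of $a$ and $b$.
\end{corollary}

\begin{proof}
Fix $a$, and suppose that for each neighbour $b$ of $a$ there is a common neighbour $c$ with $v(\nu\,\tau(a,b,c))\leq0$. Iterating the map $b\mapsto c$, we find neighbours $b_1,\dots,b_r,b_{r+1}=b_1$ of $a$ for which
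\[
\prod_{i=1}^r\nu\,\tau(a,b_i,b_{i+1})=\nu^r(b_1^*b_2)\cdots(b_r^*b_1)
\]
has valuation at most $0$. This contradicts Lemma \ref{lem:walk}.
\end{proof}

\section{Prime divisors}\label{sec:primes}

In this section we prove parts (a) and (b) of Theorem \ref{thm:main}.

We treat the ramified primes first. Modulo such a prime, complex conjugation is trivial, so polynomials in $\Hom(2,1)$ become ordinary cubic forms. The space of cubic forms has only about a third of the dimension of $\Hom(2,1)$. We exploit this loss of rank much as one bounds the $p$-rank of a symmetric design (see Lander \cite{lan}).

\begin{theorem}\label{thm:disc}
If $d\geq6$, then $\Delta^2$ divides $m(m-1)^2$.
\end{theorem}

\begin{proof}
Let $p$ divide $\Delta$, let $v$ be the valuation over $p$, and let $\cO\subset K$ be its valuation ring. Put $\delta=\sqrt\Delta$. Then $\cO=\ints_{(p)}[(\Delta+\delta)/2]$, so $z-\bar z\in\delta\cO$ for every $z\in\cO$.

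Let $G$ be the Gram matrix of the vectors in Lemma \ref{lem:reps}, and put $H:=G/\tau_0$. The diagonal entries of $H$ are $\bar\tau_0$, and the others have absolute value $0$ or $1$. Since $v(z)=v(\bar z)$, they all lie in $\cO$. Writing $\circ$ for the Schur product,
\begin{equation}\label{eqn:schur}
H\circ H\circ\bar H-H=(m-1)\bar\tau_0I.
\end{equation}
As $H$ has rank $d$ and $\cO$ is a principal ideal domain, there are vectors $b_x,b'_y\in\cO^d$ with $H_{xy}=b_x^Tb'_y$.

Let $U$ be the set of $\xi\in\cO^X$ such that $\sum_x\xi_xf(b_x)=0$ for every monomial $f$ of degree $1$ or $3$ in $d$ variables. Define $U'$ in the same way using the vectors $b'_y$. Both are direct summands of $\cO^X$ of rank at least $N-\ell$, where $\ell=d+\binom{d+2}3$. For $d\geq6$,
\[
N-2\ell=\frac d6\big((d+1)(d-4)-12\big)>0.
\]
So the reductions of $U$ and $U'$ to the residue field have dimension greater than $N/2$, and cannot be orthogonal to each other. Choose $\xi\in U$ and $\eta\in U'$ such that $\xi^T\eta$ is a unit.

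We have $\xi^TH\eta=0$, so \eqref{eqn:schur} gives
\[
(m-1)\bar\tau_0\,\xi^T\eta=\sum_{i,j,k}\Big(\sum_x\xi_xb_{xi}b_{xj}\overline{b_{xk}}\Big)\Big(\sum_y\eta_yb'_{yi}b'_{yj}\overline{b'_{yk}}\Big).
\]
Each bracket would vanish if its bar were removed, so each lies in $\delta\cO$. Hence $v(m-1)+\frac12v(m)\geq v(\Delta)$.
\end{proof}

The hypothesis $d\geq6$ is needed: the design in $\cx^4$ has $m=3$ and $\Delta=-3$.

\begin{theorem}\label{thm:powerful}
If $d\geq6$, then $m$ is powerful and $m\not\equiv8\pmod{16}$.
\end{theorem}

\begin{proof}
Put $\kappa=2m^2-3m-1$, which is coprime to $m$. By \eqref{eqn:sums}, at every edge we have $\sum\tau=\sum\bar\tau=m\kappa$.

Suppose $p$ divides $m$ exactly once, and let $v$ be a valuation over $p$. By Theorem \ref{thm:disc}, $p\nmid\Delta$, so $v$ takes integer values. Corollary \ref{cor:edge} with $\nu=m-1$ provides an edge at which every triple product has $v(\tau)\geq1$. Then $p^3$ divides $\sum\tau^3=m^2(m-3)$, which forces $p=3$.

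By \eqref{eqn:tau}, the triple products at this edge have $v(\tau)=1$ and $v(\bar\tau)=0$. So $3$ splits in $K$. Every unit of $\ints_3$ is congruent to its inverse modulo $3$, and therefore $\bar\tau\equiv\tau/m$. Summing gives $m\kappa\equiv\kappa\pmod3$, which is false. Thus $m$ is powerful.

Next suppose $m\equiv8\pmod{16}$, and let $v$ be a valuation over $2$. An even discriminant is divisible by $4$, so $\Delta$ is odd by Theorem \ref{thm:disc}. Corollary \ref{cor:edge} with $\nu=(m-1)/2$ provides an edge at which every triple product has $v(\tau)\geq2$. By \eqref{eqn:tau}, $v(\tau)=2$ and $v(\bar\tau)=1$, so $2$ splits. Every unit of $\ints_2$ is congruent to its inverse modulo $4$, and therefore $\bar\tau/2\equiv2\tau/m$. Summing gives $m\kappa/2\equiv2\kappa\pmod4$, which is again false.
\end{proof}

\subsection{Roots of unity}

In the three known designs, the phases of the triple products are roots of unity. Under this hypothesis more can be said.

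\begin{lemma}\label{lem:roots}
Let $d\geq6$. If $\tau/\bar\tau$ is a root of unity for every triangle, then $\Delta=-3$ and $m$ is a square. The hypothesis holds if no prime divisor of $\binom m2$ splits in $K$.
\end{lemma}

\begin{proof}
Since $\tau/\bar\tau=\tau^2/m$, each ratio $\tau/\tau_0$ is a root of unity in $K$. If $\Delta\neq-3$, then $\tau^4=\tau_0^4$, and so $\tau^3=(\tau_0^4/m)\bar\tau$. Summing at an edge and taking absolute values gives $m-3=2m^2-3m-1$. This says $m=1$, a contradiction. So $\Delta=-3$ and $\tau^3=\pm\tau_0^3$. Since $\sum\tau^3$ is a nonzero integer, $\tau_0^3$ is rational. Its absolute value is $m^{3/2}$, so $m$ is a square.

For the last statement, it suffices to show that $v(\tau)=v(\bar\tau)$ for every valuation $v$, since the units of $K$ are roots of unity. This is automatic unless $v$ lies over a split prime $p$. In that case $p\nmid\binom m2$, and $p\nmid m$ because $m$ is powerful. By \eqref{eqn:tau}, $\binom m2\tau$ is an algebraic integer. So $v(\tau)$ and $v(\bar\tau)$ are nonnegative with sum $0$.
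\end{proof}

\section{Small dimensions}\label{sec:small}

We now prove part (c) of Theorem \ref{thm:main}. For $6<d\leq200$, Theorem \ref{thm:powerful} leaves
\[
m\in\{9,16,25,27,32,36,49,64,81,100\},
\]
so we must exclude $m=9$, $27$ and $32$. Theorem \ref{thm:disc} limits the discriminant to the values in the following table.
\[
\begin{array}{c|c|c}
m&\text{prime divisors of }\binom m2&\Delta\\\hline
9&2,\ 3&-3,\ -4,\ -8,\ -24\\
27&3,\ 13&-3,\ -39\\
32&2,\ 31&-4,\ -31
\end{array}
\]

\begin{lemma}
If $m\in\{9,27,32\}$, then $m=9$ and $\Delta=-3$.
\end{lemma}

\begin{proof}
When $(m,\Delta)$ is $(9,-4)$, $(9,-24)$, $(27,-39)$ or $(32,-4)$, none of the listed primes splits, and Lemma \ref{lem:roots} gives a contradiction. Three other pairs remain to be excluded.

Suppose $(m,\Delta)=(32,-31)$. Since $31$ ramifies, \eqref{eqn:tau} shows that each $\tau$ is an algebraic integer of norm $32$ and even trace. So $\tau=\pm1\pm\sqrt{-31}$. Then $\Rea\tau^2<0$ for every triangle, contrary to \eqref{eqn:sums}.

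Suppose $(m,\Delta)=(9,-8)$. Since $2$ ramifies, each $\tau$ is an algebraic integer of norm $9$, so it is $\pm3$ or $\pm1\pm2\sqrt{-2}$. Choose the valuation $v$ over $3$ with $v(1-2\sqrt{-2})=0$. By Corollary \ref{cor:edge}, there is an edge at which every $\tau$ is $\pm3$ or $\pm(1+2\sqrt{-2})$. Because $\sum\tau^2$ is real, only $\pm3$ can occur there. Then $\sum\tau^2=9\cdot702$, whereas \eqref{eqn:sums} gives $1134$.

Suppose $(m,\Delta)=(27,-3)$. Put $\theta=\sqrt{-3}$ and $\pi=(7+\theta)/2$, so that $\pi\bar\pi=13$ and $\pi^6=253+1260\,\theta$. By \eqref{eqn:tau}, $13\tau$ is an algebraic integer of norm $3^3\cdot13^2$. Hence $\tau$ is a sixth root of unity times $\theta^3(\pi/\bar\pi)^j$, with $j\in\{0,\pm1\}$. Applying Corollary \ref{cor:edge} at $\pi$, we find an edge at which $j=-1$ does not occur. Dividing $\sum\tau^3=27^2\cdot24$ by $\theta^9$, we get
\[
A+B(\pi/\bar\pi)^3=-72\,\theta
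\]
for some integers $A$ and $B$. Thus $\bar\pi^3$ divides $B$, so $B=13^3B'$ with $B'\in\ints$, and $A+B'\pi^6=-72\,\theta$. This requires $1260B'=-72$, which is impossible.
\end{proof}

\subsection{Dimension $16$}

For the last case we adapt the dual lattice method of \cite{bmv,nv}. Let $\cE$ be the ring of integers of $\rats(\sqrt{-3})$. The \textsl{dual} of an $\cE$-lattice $L$ in $\cx^d$ is
\[
L^\#:=\{u\in\cx^d:w^*u\in\cE\text{ for all }w\in L\}.
\]
We need the following description of theta series; see Sloane \cite{slo} and Quebbemann \cite{que}.

\begin{theorem}\label{thm:theta}
If $L=L^\#$ is an $\cE$-lattice in $\cx^d$, then $\sum_{u\in L}q^{u^*u}$ is a linear combination of the series $\phi^{d-6j}\psi^j$ with $0\leq j\leq d/6$, where
\begin{align*}
\phi&=\sum_{z\in\cE}q^{z\bar z}=1+6q+6q^3+\cdots,\\
\psi&=q\prod_{n\geq1}(1-q^n)^6(1-q^{3n})^6=q-6q^2+9q^3+\cdots.
\end{align*}
\end{theorem}

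\begin{theorem}
There is no tight $3$-design in $\cx^{16}$.
\end{theorem}

\begin{proof}
Here $m=9$, $\Delta=-3$ and $N=2176$. For a closed walk $x_1,\dots,x_r$ in $X$, the number $3^{-r}(x_1^*x_2)\cdots(x_r^*x_1)$ is an element of $K$ of absolute value $1$. It is a unit at $2$ and $3$, which do not split, and it is integral at all other primes by Lemma \ref{lem:walk}. So it is a sixth root of unity.

Adjust the phases of the vectors so that $x^*y=3$ on the edges of a spanning tree, and then divide all vectors by $\sqrt3$. Now $x^*x=3$ and all inner products lie in $\cE$. The vectors therefore span an $\cE$-lattice $L$ with $L\subseteq L^\#$. In this scaling, the constants in \eqref{eqn:moments} are $408$, $72$ and $12$.

Let $u\in L^\#$ be nonzero, with $u^*u=a$. The integers $n_x=\abs{x^*u}^2$ satisfy
\[
\sum_xn_x=408a,\qquad\sum_xn_x^2=144a^2,\qquad\sum_xn_x^3=72a^3.
\]
The first and third equations show that $2a$ is an integer. The last two sums have the same parity, so $a$ is an integer. Since $n_x^2\geq n_x$, we also have $a\geq3$.

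Next let $w\in L^\#$, with $w^*w=b$ and $u^*w=\gamma$. All squared lengths in $L^\#$ are integers, so $z\gamma+\overline{z\gamma}\in\ints$ for every $z\in\cE$. Hence $\gamma\sqrt{-3}\in\cE$. Put $z_x=(u^*x)(x^*w)\in\cE$. From \eqref{eqn:moments}, $\sum z_x^3=72\gamma^3$ and $\sum z_x^2\bar z_x=24\gamma(\gamma\bar\gamma+2ab)$, so
\[
\sum_x(z_x-\bar z_x)^3=72(\gamma-\bar\gamma)(\gamma^2+\bar\gamma^2-2ab).
\]
Let $v$ be the valuation over $3$. The left side has valuation at least $3/2$. If $\gamma\notin\cE$, then $v(\gamma)=-1/2$; since $\gamma+\bar\gamma\in\ints$, the right side then has valuation $2-\frac12-1=\frac12$. So $\gamma\in\cE$. This shows that $L^\#\subseteq L^{\#\#}=L$.

Thus $L=L^\#$, and $L$ has no vectors of squared length $1$ or $2$. We have
\begin{align*}
\phi^{16}&=1+96q+4320q^2+121056q^3+\cdots,\\
\phi^{10}\psi&=q+54q^2+1269q^3+\cdots,\\
\phi^4\psi^2&=q^2+12q^3+\cdots.
\end{align*}
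By Theorem \ref{thm:theta}, the theta series of $L$ must be
\[
\phi^{16}-96\,\phi^{10}\psi+864\,\phi^4\psi^2=1+9600q^3+\cdots.
\]
But the unit multiples of the vectors of $X$ already supply $6\cdot2176=13056$ vectors of squared length $3$.
\end{proof}

Together with Corollary \ref{cor:reduce} and Theorem \ref{thm:powerful}, this completes the proof of Theorem \ref{thm:main}.

\section{Future Work}\label{sec:future}

The classification of tight $3$-designs would follow from positive answers to two questions.
\begin{itemize}
\item Are the phases of the triple products always roots of unity? By Lemma \ref{lem:roots}, this would leave only $d=2$, $d=4$ and $d=2k^2-2$. The obstacle is the split primes dividing $m(m-1)$, at which Corollary \ref{cor:edge} gives only partial control.
\item Can designs over $\rats(\sqrt{-3})$ be excluded in dimension $2k^2-2$ for every $k\geq4$? This closely resembles the open problem of tight spherical $7$-designs in dimension $3k^2-4$.
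\end{itemize}
The smallest case we leave undecided is that of $13950$ lines in $\cx^{30}$.

\end{document}
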